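\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\title[Wave estimates on dimension stable spaces]{An elementary proof of the wave estimates on dimension stable spaces of measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the fixed-time estimates of Basak and Spector for wave multipliers from $DS_\beta(\R^n)$ to $L^p(\R^n)$. It rests on Plancherel's theorem and H\"older's inequality, and for $1<p<\infty$ it applies to every $\beta>0$ in every dimension. One case of their main theorem, namely $p=1$ at the critical order with $\beta<n$, is false. We disprove that case and prove all the others.
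\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main Results}
Write $\widehat\mu(\xi)=\int e^{-2\pi i x\cdot\xi}\,d\mu(x)$ for the Fourier transform of a finite measure $\mu\in M_b(\R^n)$. Given $b\in\R$, let $T_b\mu$ be the tempered distribution with
\begin{align*}
\widehat{T_b\mu}(\xi)=e^{i|\xi|}\sigma(\xi)\widehat\mu(\xi),\qquad \sigma(\xi)=(1+4\pi^2|\xi|^2)^{-b/2}.
\end{align*}
The critical order for estimates in $L^p(\R^n)$ is
\begin{align*}
b_p=\frac{n+1}{2}-\frac1p .
\end{align*}

Miyachi \cite{Miyachi-singular} (see also \cite{Miyachi-wave,Peral}) proved that $T_b$ maps the Hardy space $\mathcal H^1(\R^n)$ to $L^p(\R^n)$ when $b\geq b_p$, and $L^1(\R^n)$ to $L^p(\R^n)$ when $b>b_p$. Between $\mathcal H^1(\R^n)$ and $M_b(\R^n)$ lie the dimension stable spaces $DS_\beta(\R^n)$, $0<\beta\leq n$, of Spector and Stolyarov \cite{SS}, with $DS_n=\mathcal H^1$. Basak and Spector \cite{BS} considered the inequality
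\begin{align}\label{main}
\|T_b\mu\|_{L^p(\R^n)}\leq C\|\mu\|_{DS_\beta(\R^n)}\qquad\text{for all }\mu\in DS_\beta(\R^n),
\end{align}
where $b\geq b_p$. Their main result \cite[Theorem 1.5]{BS} asserts it for
\begin{align}\label{range}
n\geq3,\qquad 1\leq p<2,\qquad n-1<\beta\leq n.
\end{align}
They also treat $2\leq p<\infty$ with $\beta>0$, and $n=2$, $1<p<2$ with $\beta>2/p$ \cite[Theorems 1.4 and 1.6]{BS}.

For $p>1$ a single argument gives all three statements, with no threshold on $\beta$.

\begin{theorem}\label{thm-p}
Let $n\geq1$, $p\in(1,\infty)$ and $\beta\in(0,n]$. Then \eqref{main} holds for every $b\geq b_p$, with $C=C(n,p,\beta)$.
\end{theorem}

For $p=1$ the complete answer is as follows.

\begin{theorem}\label{thm-1}
Let $n\geq2$, $p=1$ and $\beta\in(0,n]$.
\begin{enumerate}
\item If $b>b_1$, then \eqref{main} holds with $C=C(n,b)$.
\item If $\beta=n$, then \eqref{main} holds for every $b\geq b_1$, with $C=C(n)$.
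\item If $\beta<n$ and $b=b_1$, then \eqref{main} fails for every $C$.
\end{enumerate}
\end{theorem}

Thus \cite[Theorem 1.5]{BS} cannot be proved exactly as stated: it is false for $p=1$, $b=b_1$, $n-1<\beta<n$. The gap is in the proof of \cite[Lemma 4.1]{BS}, where the series $\sum_{j>k}2^{-j(1-1/p)(1-n+\beta)}$ diverges if $p=1$. Theorems \ref{thm-p} and \ref{thm-1} establish every other case of \eqref{range}. They also answer two questions raised in \cite{BS}, on the optimal range of $\beta$ and on the case $n=2$, $p=1$.

The proof in \cite{BS} treats small and large atoms separately. For small atoms it divides $\R^n$ into four regions and uses Miyachi's pointwise kernel estimates together with a bound for Riesz potentials of atoms. For large atoms it optimizes a frequency splitting, using kernel bounds from \cite{KMST} and an estimate from \cite{SS}. The range $p>2$ is reached by complex interpolation with a $BMO$ endpoint.

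Here, for $1<p\leq2$, we need only two facts about the dyadic pieces $K_j$ of the kernel. If $a$ is a $\beta$-atom on a cube of side $\ell$, then
\begin{align*}
\|K_j*a\|_{L^1}\lesssim2^{j(b_1-b)},\qquad
\|K_j*a\|_{L^2}\lesssim2^{j(b_2-b)}\min\{2^j\ell,(2^j\ell)^{-\beta/2}\}.
\end{align*}
Both come from Plancherel's theorem. H\"older's inequality passes a positive power of the last factor to $L^p$, and any such power is summable in $j$. We use no stationary phase, no interpolation theorem for operators, and no earlier result on wave multipliers or on $DS_\beta$.

Several of the ideas are borrowed. Gaining on both sides of the scale of an atom and interpolating at each scale is how the Sobolev inequalities of Hernandez, Rai\c{t}\u{a} and Spector \cite{HRS} and of \cite[Theorem A]{SS} are proved. The kernel bounds are known \cite{SSS,KMT,KMST}. We derive them by the weighted Cauchy--Schwarz argument familiar from Bernstein's theorem on absolutely convergent Fourier series, with a weight vanishing on the light cone in the spirit of Klainerman \cite{Klainerman}, and by the radial inequality of Strauss \cite{Strauss}. Theorem \ref{thm-1}(1) and (2) are Miyachi's results, and we reprove the latter with the exceptional set used in \cite{Miyachi-wave,SSS}. The counterexample adapts H\"ormander's device of distant translates \cite{Hormander}.

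\subsection{A Consequence for the Cauchy Problem with Measure Data}
Let $u$ solve $u_{tt}=\Delta u$ with $u(\cdot,0)=f$ and $u_t(\cdot,0)=g$. For all $1<p<\infty$, $\beta\in(0,n]$ and $t>0$, the same proof gives
\begin{align}\label{cauchy}
\|u(\cdot,t)\|_{L^p}\lesssim t^{-n/p'}\Big(\|(I-t^2\Delta)^{\frac{b_p}2}f\|_{DS_\beta}+\|t(I-t^2\Delta)^{\frac{b_p-1}2}g\|_{DS_\beta}\Big);
\end{align}
see Remark \ref{rem-cauchy}. In \cite{BS} this inequality is stated for $n\geq3$ and $\beta>n-1$.

Section \ref{prelim} contains the definitions and the kernel bounds. Theorem \ref{thm-p} is proved in Section \ref{sec-p} and Theorem \ref{thm-1} in Section \ref{sec-1}.

\section{Preliminaries}\label{prelim}
We abbreviate $\|\cdot\|_{L^p(\R^n)}$ to $\|\cdot\|_p$. Constants implicit in $\lesssim$ may depend on $n,p,b,\beta$, but never on an atom or on the index $j$. As usual, $e^{t\Delta}\mu=p_t*\mu$ with $p_t(x)=(4\pi t)^{-n/2}e^{-|x|^2/4t}$.

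\begin{definition}[\cite{SS}]
Let $\beta\in(0,n]$. A measure $a\in M_b(\R^n)$ is a \emph{$\beta$-atom} if it is supported in an axis-parallel cube $Q$, of side $\ell$, and
\begin{align}\label{atom}
a(Q)=0,\qquad |a|(\R^n)\leq1,\qquad \|e^{t\Delta}a\|_\infty\leq t^{(\beta-n)/2}\ell^{-\beta}\quad(t>0).
\end{align}
A measure $\mu\in M_b(\R^n)$ belongs to $DS_\beta(\R^n)$ if it is the weak-star limit, against $C_0(\R^n)$, of sums $\mu_l=\sum_{i=1}^lc_{i,l}a_{i,l}$ of $\beta$-atoms with $\limsup_l\sum_i|c_{i,l}|<\infty$. Its norm is the infimum of this upper limit over all such sequences.
\end{definition}

Fix a real radial $\Phi\in C_c^\infty(B(0,2))$ equal to $1$ on $B(0,1)$, and put $\phi(\xi)=\Phi(\xi)-\Phi(2\xi)$. Let $\phi_0=\Phi$ and $\phi_j=\phi(2^{-j}\cdot)$ for $j\geq1$. Define $K_j$ by
\begin{align*}
\widehat{K_j}(\xi)=e^{i|\xi|}\sigma(\xi)\phi_j(\xi),\qquad j\geq0.
\end{align*}
Each $K_j$ is radial and lies in $C_0(\R^n)$, and it is a Schwartz function if $j\geq1$. For every $\mu\in M_b(\R^n)$ we have $T_b\mu=\sum_{j\geq0}K_j*\mu$ in $\mathcal S'(\R^n)$.

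\begin{lemma}\label{reduction}
Let $1\leq p<\infty$. If $\sum_{j\geq0}\|K_j*a\|_p\leq C$ for every $\beta$-atom $a$, then \eqref{main} holds.
\end{lemma}

\begin{proof}
Let $\mu_l\to\mu$ be as in the definition. Since $K_j\in C_0(\R^n)$, we have $K_j*\mu_l\to K_j*\mu$ pointwise. By Fatou's lemma,
\[
\|T_b\mu\|_p\leq\sum_j\|K_j*\mu\|_p\leq\liminf_{l\to\infty}\sum_j\|K_j*\mu_l\|_p\leq C\limsup_{l\to\infty}\sum_i|c_{i,l}|.\qedhere
\]
\end{proof}

The kernels concentrate near the sphere $\Sigma=\{2\pi|x|=1\}$. Set
\begin{align*}
d(x)=\operatorname{dist}(x,\Sigma),\qquad w(x)=1-4\pi^2|x|^2,
\end{align*}
and note that $d\leq|w|$.

\begin{lemma}\label{kernel-1}
For $j\geq0$ one has $\|K_j\|_1\lesssim2^{j(b_1-b)}$. More precisely, for $j\geq1$ and $\delta\geq0$,
\begin{align}\label{tail}
\int_{\{d\geq\delta\}}|K_j|\,dx\lesssim2^{j(b_1-b)}(1+2^j\delta)^{-n/2}.
\end{align}
\end{lemma}

\begin{proof}
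Let $j\geq1$, $\lambda=2^j$ and $r=|\xi|$. Then $\widehat{K_j}=e^{ir}g(r)$, where $g$ is supported in $[\lambda/2,2\lambda]$ and $|g^{(k)}|\leq C_k\lambda^{-b-k}$ for all $k\geq0$. Multiplication by $w$ acts on Fourier transforms as $1+\Delta$, and
\begin{align*}
(1+\Delta)\big(e^{ir}g\big)=e^{ir}\Big(g''+2ig'+\frac{n-1}{r}(g'+ig)\Big).
\end{align*}
The new amplitude satisfies the same conditions as $g$, with $b+1$ in place of $b$. After $n$ steps we obtain
\begin{align}\label{weight}
|\widehat{w^nK_j}|\lesssim\lambda^{-b-n}\chi_{B(0,2\lambda)}.
\end{align}
Plancherel's theorem, applied to $K_j$ and $w^nK_j$, now gives
\begin{align*}
\|(1+\lambda d)^nK_j\|_2\lesssim\lambda^{n/2-b}.
\end{align*}
Since $|x|\leq1+\lambda d(x)$, polar coordinates give
\begin{align*}
\int_{\{d\geq\delta\}}\frac{dx}{(1+\lambda d)^{2n}}\lesssim\int_\delta^\infty\frac{ds}{(1+\lambda s)^{n+1}}\leq\lambda^{-1}(1+\lambda\delta)^{-n}.
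\end{align*}
The Cauchy--Schwarz inequality yields \eqref{tail}.

It remains to check that $K_0\in L^1$. In the identity
\begin{align*}
e^{ir}=\cos r+i\,\frac{\sin r}{\sinh r}\,(\cosh r-e^{-r}),
\end{align*}
the functions $\cos r$, $\cosh r$ and $\sin r/\sinh r$ are even and real analytic, hence smooth in $\xi$. So $\widehat{K_0}=A+Be^{-|\xi|}$ with $A,B\in C_c^\infty(\R^n)$. As $e^{-|\xi|}$ is the Fourier transform of a Poisson kernel, $K_0$ is integrable.
\end{proof}

The next bound is used only for $p>2$ and for the counterexample.

\begin{lemma}\label{kernel-infty}
For $j\geq0$ one has $\|K_j\|_\infty\lesssim2^{j(b_\infty-b)}$.
\end{lemma}

\begin{proof}
We may assume $j\geq1$. Put $\lambda=2^j$. If $4\pi|x|\leq1$, then $w(x)\geq3/4$, and \eqref{weight} gives $|K_j(x)|\lesssim\lambda^{-b}$. If $4\pi|x|>1$, write $K_j(x)=k(|x|)$. Then
\[
|K_j(x)|^2\leq2\int_{|x|}^\infty|k(s)k'(s)|\,ds\lesssim\int_{\R^n}|K_j||\nabla K_j|\leq\|K_j\|_2\|\nabla K_j\|_2\lesssim\lambda^{n+1-2b}.\qedhere
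\]
\end{proof}

\section{The estimate for \texorpdfstring{$1<p<\infty$}{1<p<infinity}}\label{sec-p}
Put $\omega(s)=\min\{s,s^{-\beta/2}\}$ for $s>0$.

\begin{lemma}\label{atom-2}
If $a$ is a $\beta$-atom on a cube of side $\ell$, then for $j\geq0$,
\begin{align*}
\|K_j*a\|_2\lesssim2^{j(b_2-b)}\omega(2^j\ell).
\end{align*}
\end{lemma}

\begin{proof}
With $\lambda=2^j$ we have $|\widehat{K_j}|\lesssim\lambda^{-b}\chi_{B(0,2\lambda)}$. The first two conditions in \eqref{atom} give $|\widehat a(\xi)|\lesssim\ell|\xi|$, so $\|K_j*a\|_2\lesssim\lambda^{n/2-b}\,\lambda\ell$ by Plancherel's theorem. Next take $t=\lambda^{-2}$. Then $|\widehat{K_j}|\lesssim\lambda^{-b}\widehat{p_t}$, so Plancherel's theorem and the last two conditions in \eqref{atom} give
\[
\|K_j*a\|_2^2\lesssim\lambda^{-2b}\|e^{t\Delta}a\|_2^2\leq\lambda^{-2b}\|e^{t\Delta}a\|_1\|e^{t\Delta}a\|_\infty\leq\lambda^{n-2b}(\lambda\ell)^{-\beta}.\qedhere
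\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-p}]
For $b>b_p$, the operator $T_b$ is $T_{b_p}$ followed by convolution with a Bessel kernel, which is a probability density \cite[Chapter V, \S3]{Stein}. We may therefore take $b=b_p$.

Let $q=1$ if $p\leq2$ and $q=\infty$ if $p>2$. Define $\theta\in(0,1]$ by $\frac1p=\frac{1-\theta}q+\frac\theta2$, so that $b_p=(1-\theta)b_q+\theta b_2$. Let $a$ be a $\beta$-atom on a cube of side $\ell$. By Lemma \ref{kernel-1} or Lemma \ref{kernel-infty}, $\|K_j*a\|_q\leq\|K_j\|_q\lesssim2^{j(b_q-b)}$. H\"older's inequality and Lemma \ref{atom-2} then give
\begin{align*}
\sum_{j\geq0}\|K_j*a\|_p\leq\sum_{j\geq0}\|K_j*a\|_q^{1-\theta}\|K_j*a\|_2^\theta\lesssim\sum_{j\in\mathbb Z}\omega(2^j\ell)^\theta\lesssim1,
\end{align*}
because the last sum consists of two geometric series whose terms are at most $1$. Lemma \ref{reduction} concludes the proof.
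\end{proof}

\begin{remark}\label{rem-cauchy}
For $b=b_p$ we used only that $\sigma$ is smooth and radial, with $|\partial^\alpha\sigma(\xi)|\leq C_\alpha(1+|\xi|)^{-b-|\alpha|}$. By complex conjugation, $e^{i|\xi|}$ may also be replaced by $e^{-i|\xi|}$. This gives \eqref{cauchy}. Indeed, mass-preserving dilations map $\beta$-atoms to $\beta$-atoms, so we may assume $2\pi t=1$. The multipliers acting on the two measures in \eqref{cauchy} are then
\begin{align*}
(1+|\xi|^2)^{-b_p/2}\cos|\xi|\qquad\text{and}\qquad(1+|\xi|^2)^{(1-b_p)/2}\,\frac{\sin|\xi|}{|\xi|}.
\end{align*}
Each differs by a function in $C_c^\infty(\R^n)$ from a sum $e^{i|\xi|}\sigma_++e^{-i|\xi|}\sigma_-$ with $\sigma_\pm$ of the above type.
\end{remark}

\section{The estimate for \texorpdfstring{$p=1$}{p=1}}\label{sec-1}
In this section $n\geq2$.

\subsection{The cases in which it holds}

\begin{proof}[Proof of Theorem \ref{thm-1}(1) and (2)]
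If $b>b_1$, then $\sum_j\|K_j\|_1<\infty$ by Lemma \ref{kernel-1}, and (1) follows from Lemma \ref{reduction}.

For (2) we may take $b=b_1$ as before, so that $\|K_j\|_1\lesssim1$. Let $a$ be an $n$-atom on a cube $Q$ of side $\ell$, which we may center at the origin. Let $j\geq1$ and $\lambda=2^j$. If $\lambda\ell\leq1$, then $a(Q)=0$ and Bernstein's inequality $\|\nabla K_j\|_1\lesssim\lambda\|K_j\|_1$ give
\begin{align*}
\|K_j*a\|_1\leq\sup_{y\in Q}\|K_j(\cdot-y)-K_j\|_1\lesssim\lambda\ell.
\end{align*}
If $\lambda\ell>1$, let $E=\{d\leq\sqrt n\,\ell\}$. Then $|E|\lesssim\ell+\ell^n$, and $d(x-y)\geq\ell/2$ for $x\notin E$ and $y\in Q$. By Lemma \ref{atom-2} and \eqref{tail},
\begin{align*}
\|K_j*a\|_1\leq|E|^{1/2}\|K_j*a\|_2+\int_{\{d\geq\ell/2\}}|K_j|\lesssim(\lambda\ell)^{-\frac{n-1}2}+\lambda^{-\frac{n-1}2}.
\end{align*}
Hence $\sum_{j\geq0}\|K_j*a\|_1\lesssim1$, and Lemma \ref{reduction} applies.
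\end{proof}

\subsection{The case in which it fails}
Let $K=\sum_jK_j\in\mathcal S'(\R^n)$ be the kernel of $T_b$. When $\beta<n$, a signed average of sufficiently many translates of any normalized test function is a fixed multiple of a $\beta$-atom. An $L^1$ bound on atoms is therefore as strong as a bound on all of $L^1$.

\begin{lemma}\label{transfer}
Let $\beta<n$. If $\|T_ba\|_1\leq C$ for every $\beta$-atom $a$, then $K$ is a finite measure of total variation at most $2^nC$.
\end{lemma}

\begin{proof}
Let $f\in C_c^\infty(\R^n)$ be nonnegative with $\int f=1$. Take $R$ so large that $\supp f\subset P:=(-R/2,R/2)^n$. For even $N$ put
\begin{align*}
a=N^{-n}\sum_{\nu\in\{1,\dots,N\}^n}(-1)^{\nu_1}f(\cdot-R\nu).
\end{align*}
Then $a$ is supported in a cube of side $\ell=NR$, with $\int a=0$ and $\|a\|_1=1$. Comparing the sum with an integral in each coordinate shows that $\sum_{\nu\in\mathbb Z^n}p_t(x-R\nu)\leq(R^{-1}+t^{-1/2})^n$ for all $x$. Thus
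\begin{align*}
\|e^{t\Delta}a\|_\infty\leq\min\big\{N^{-n}\|f\|_\infty,\ N^{-n}(R^{-1}+t^{-1/2})^n,\ t^{-n/2}\big\}.
\end{align*}
Using these three bounds in turn, we find
\begin{align*}
\ell^\beta t^{(n-\beta)/2}\|e^{t\Delta}a\|_\infty\leq
\begin{cases}
N^{\beta-n}R^n\|f\|_\infty&\text{if }\sqrt t\leq R,\\
2^n&\text{if }R\leq\sqrt t\leq\ell,\\
1&\text{if }\ell\leq\sqrt t.
\end{cases}
\end{align*}
Since $\beta<n$, it follows that $2^{-n}a$ is a $\beta$-atom once $N$ is large.

The function $F=T_bf$ is integrable, being the sum of $K_0*f$ and a Schwartz function. Split it as $F\chi_P+F\chi_{P^c}$. The translates of $F\chi_P$ by the vectors $R\nu$ live on disjoint cubes, so
\begin{align*}
2^nC\geq\|T_ba\|_1\geq\int_P|F|-\int_{P^c}|F|.
\end{align*}
Letting $R\to\infty$ gives $\|T_bf\|_1\leq2^nC$. Now let $f$ run through an approximate identity. Then $T_bf\to K$ in $\mathcal S'(\R^n)$, and the claim follows by weak-star compactness in $M_b(\R^n)$.
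\end{proof}

It is known that $T_{b_1}$ is unbounded on $L^1$; see \cite{Miyachi-singular}. The bounds of Section \ref{prelim} give a quick proof.

\begin{lemma}\label{not-measure}
If $b=b_1$, then $K$ is not a finite measure.
\end{lemma}

\begin{proof}
Suppose it is. By \eqref{tail}, $\sum_jK_j$ converges in $L^1(\{d>\delta\})$ for every $\delta>0$, so $K$ is absolutely continuous off $\Sigma$. By rotation invariance, its restriction to $\Sigma$ is $c$ times surface measure for some $c\in\mathbb C$. Choose $\tau\in\R$ with $\re(e^{i\tau}c)=0$. Then $h=\re(e^{i\tau}K)$ belongs to $L^1$.

For $j\geq1$ let $h_j=h*\check\phi_j$, which equals $\re(e^{i\tau}K_j)$ because $\check\phi_j$ is real. Since $\int\check\phi=0$ and translation is continuous in $L^1$, we have $\|h_j\|_1\to0$. Lemma \ref{kernel-infty} gives $\|h_j\|_\infty\lesssim2^j$. Hence $2^{-j}\|h_j\|_2^2\to0$.

On the other hand, $\widehat{h_j}(\xi)=\cos(|\xi|+\tau)\sigma(\xi)\phi_j(\xi)$. By Plancherel's theorem and the Riemann--Lebesgue lemma in the radial variable,
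\begin{align*}
2^{-j}\|h_j\|_2^2\gtrsim\int_{\R^n}\cos^2(2^j|\eta|+\tau)\,\phi(\eta)^2\,d\eta\longrightarrow\frac12\|\phi\|_2^2>0.
\end{align*}
This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-1}(3)]
Every $\beta$-atom has $DS_\beta$ norm at most $1$. If \eqref{main} held with $p=1$, $b=b_1$ and $\beta<n$, then $K$ would be a finite measure by Lemma \ref{transfer}, contrary to Lemma \ref{not-measure}.
\end{proof}

\begin{remark}
For $\beta<n$ the constant in Theorem \ref{thm-1}(1) must blow up as $b\downarrow b_1$. Otherwise Lemma \ref{transfer} would bound a sequence of the corresponding kernels in $M_b(\R^n)$, and their limit, the kernel of $T_{b_1}$, would be a finite measure.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BS} R. Basak and D. Spector, \emph{Estimates for the wave equation on $\beta$-dimensional spaces of measures}, arXiv:2512.12618 (2025).

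\bibitem{HRS} F. Hernandez, B. Rai\c{t}\u{a}, and D. Spector, \emph{Endpoint $L^1$ estimates for Hodge systems}, Math. Ann. \textbf{385} (2023), 1923--1946.

\bibitem{Hormander} L. H\"ormander, \emph{Estimates for translation invariant operators in $L^p$ spaces}, Acta Math. \textbf{104} (1960), 93--140.

\bibitem{KMST} T. Kato, A. Miyachi, N. Shida, and N. Tomita, \emph{On some bilinear Fourier multipliers with oscillating factors, I}, arXiv:2412.14742 (2024).

\bibitem{KMT} T. Kato, A. Miyachi, and N. Tomita, \emph{Estimates for some bilinear wave operators}, Rev. Mat. Iberoam. \textbf{40} (2024), 1571--1608.

\bibitem{Klainerman} S. Klainerman, \emph{Uniform decay estimates and the Lorentz invariance of the classical wave equation}, Comm. Pure Appl. Math. \textbf{38} (1985), 321--332.

\bibitem{Miyachi-wave} A. Miyachi, \emph{On some estimates for the wave equation in $L^p$ and $H^p$}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{27} (1980), 331--354.

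\bibitem{Miyachi-singular} A. Miyachi, \emph{On some singular Fourier multipliers}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{28} (1981), 267--315.

\bibitem{Peral} J. C. Peral, \emph{$L^p$ estimates for the wave equation}, J. Funct. Anal. \textbf{36} (1980), 114--145.

\bibitem{SSS} A. Seeger, C. D. Sogge, and E. M. Stein, \emph{Regularity properties of Fourier integral operators}, Ann. of Math. (2) \textbf{134} (1991), 231--251.

\bibitem{SS} D. Spector and D. Stolyarov, \emph{On dimension stable spaces of measures}, arXiv:2405.10728 (2024).

\bibitem{Stein} E. M. Stein, \emph{Singular integrals and differentiability properties of functions}, Princeton University Press, Princeton, NJ, 1970.

\bibitem{Strauss} W. A. Strauss, \emph{Existence of solitary waves in higher dimensions}, Comm. Math. Phys. \textbf{55} (1977), 149--162.

\end{thebibliography}

\end{document}
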